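# A 3k−4 theorem in $\mathbb Z^k$ with optimal constant and optimal thickness exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb Z^k$ have thickness $h$ and $|A+A|=(2^k+\delta)|A|$, where $h$ is large and $\delta\le 1-C_k/h$. We prove that $A$ lies in a convex progression of size at most $\big(1+\delta/k+O_k(\delta_+^{1+1/k}+1/h)\big)|A|$. The constant $1/k$ and the exponent of $h$ are optimal, and so is the range of $\delta$, up to the value of $C_k$. We also prove the van Hintum–Spink–Tiba conjecture on sharp $L^1$ inequalities for sup-convolution in all dimensions.

## 1. Introduction

For a finite set $A\subset\mathbb Z^k$, let $\widehat{\operatorname{co}}(A)$ be the intersection of $\operatorname{conv}A$ with the affine lattice spanned by $A$. The *thickness* $h=h(A)$ is the least number of parallel hyperplanes that cover $A$. Put
$$\delta=\frac{|A+A|}{|A|}-2^k,\qquad \nu=\frac{|\widehat{\operatorname{co}}(A)\setminus A|}{|A|},\qquad \delta_+=\max(\delta,0).$$
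The letters $c,C$ denote positive constants. These, and all implied constants, depend only on $k$ unless indicated.

### Previous results

For $k=1$ we have $h=|A|$, and Freiman's $3|A|-4$ theorem says that $\delta\le 1-4/h$ implies $\nu\le\delta+1/h$. Van Hintum, Spink and Tiba proved a version in every dimension.

**Theorem A** ([HST1]). *There are positive constants $c_k<(4k)^{5k}$, $\Delta_k$, $m_k$, $g_k$ such that $\delta\le\Delta_k$ and $h\ge m_k$ imply*
$$\nu\le c_k\delta+g_kh^{-\gamma_k},\qquad \gamma_k=\frac1{1+\frac12(k-1)\lfloor k/2\rfloor}.$$

They asked for the optimal $c_k$, and remarked that $\gamma_k$ is almost certainly not optimal. The related results are as follows.

- Van Hintum and Keevash [HK1] extended linear stability to the range $\delta<1-\varepsilon$, for sufficiently non-degenerate sets of integers, with an unspecified constant.
- Van Hintum, Keevash and Tiba [HKT] proved a discrete Brunn–Minkowski inequality with error $O(1/h)$. It contains the bound $\delta\ge-C/h$, but does not bound $\nu$ to this accuracy.
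- In $\mathbb R^k$, linear stability is due to Figalli and Jerison [FJ] for $k\le3$, and to [HST2] in general, with constant $e^{O(k\log k)}$. It holds for all $\delta<1$ [HK1, HK2].
- For the analogous problem about functions, the sharp constant was found for $k\le3$ in [HST3], and conjectured there for all $k$.

I know of no earlier improvement of $c_k$ or $\gamma_k$.

### New results

**Theorem 1.** *For every $k\ge2$ there is $C$ such that every finite $A\subset\mathbb Z^k$ with $h\ge C$ and $\delta\le1-C/h$ satisfies*
$$\boxed{\ \nu\le\frac{\delta}{k}+C\delta_+^{1+1/k}+\frac Ch.\ }$$

Since $\nu\ge0$, this inequality forces $\delta\ge-kC/h$. Hence **Theorem A holds with $\gamma_k=1$ and with any $c_k>1/k$**. Section 7 shows that for $k\ge2$ it fails if $c_k\le1/k$ or $\gamma_k>1$, and that the range $\delta\le1-C/h$ is sharp up to the value of $C$.

**Corollary 2.** *Let $k\ge2$, and let $A\subset\mathbb R^k$ be compact, of positive volume, with $\operatorname{vol}(A+A)=(2^k+\delta)\operatorname{vol}A$ and $\delta<1$. Then*
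$$\operatorname{vol}(\operatorname{conv}A\setminus A)\le\big(\delta/k+C\delta^{1+1/k}\big)\operatorname{vol}A .$$

For a bounded function $f$ on a convex body $K$, let $\operatorname{co}f$ be its least concave majorant, and let
$$f^{*n}(z)=\sup\Big\{\tfrac1n\textstyle\sum_{i=1}^n f(x_i):\ x_i\in K,\ \tfrac1n\sum_{i=1}^n x_i=z\Big\}.$$
The next theorem is the conjecture of [HST3]. As there, the integral of $f^{*n}$ is an upper integral.

**Theorem 3.** *For all $k,n\ge1$, every convex body $K\subset\mathbb R^k$ and every bounded measurable $f:K\to\mathbb R$,*
$$\int_K(f^{*n}-f)\ge c_{k,n}\int_K(\operatorname{co}f-f),\qquad c_{k,n}=\frac{k+1}{n^{k+1}}\sum_{j=1}^{n-1}j^k .$$

The question in [HST1] also asks for the best constant in the following inequality, proved there for simplices with a constant below $(4k)^{5k}$.

**Corollary 4.** *Let $K\subset\mathbb R^k$ be a lattice polytope such that $A=K\cap\mathbb Z^k$ has thickness $h\ge C$. For $f:A\to[0,1]$, let $\hat f$ be its lower convex envelope, and let $f^\square(z)=\min_{x+y=z}(f(x)+f(y))$. Then*
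$$\sum_A(f-\hat f)\le\frac1{k+1}\Big(2^{k+1}\sum_Af-\sum_{A+A}f^\square\Big)+\frac{C|A|}h,$$
*and the constant $1/(k+1)$ is optimal.*

*A note on normalisation.* In [HST1] the lower bound $c_k\ge2^k/k$ is stated. The example given is a discretisation of a prism $T\times[-2,0]$ over a simplex, together with the $k$ points at height $1$ above the vertices of $T$. These points add $\operatorname{vol}T$ to the hull and $k\operatorname{vol}T$ to the sumset, so the example gives $c_k\ge1/k$. The value $2^k/k$ corresponds to measuring the deficit of $\frac12(A+A)$ instead. The same factor occurs in the functional example there.

### Method

The starting point is an averaging inequality between a simplex and a hypersimplex (Section 2). It is proved by compressions, as in [BL, GT], and reduction modulo a prime, in the spirit of [LS]. The use of a unique optimal counterexample is modelled on Kempf's argument in invariant theory [K]. Section 3 turns this inequality into a sharp estimate for sumsets near the boundary of a polytope. Section 4 transfers that estimate to the lattice by smoothing, with no loss depending on the number of facets.

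Coning over a triangulated boundary comes from [HST1, HST2]. The decomposition into hypersimplices comes from [HST3]. The proof of Lemma 11 follows the separation idea of [HK1]. Theorem A is used only qualitatively, to know that $\nu$ is small when $\delta_+$ and $1/h$ are small.

## 2. An averaging inequality

Fix integers $d\ge2$ and $1\le N\le q$ such that $p=q+1$ is prime. Write $\Sigma x$ for the sum of the coordinates of $x$, and put
$$Q=\{0,\dots,q\}^d,\qquad S_N=\{x\in\mathbb Z^d_{\ge0}:\Sigma x\le N\},\qquad T=\{x\in S_N:\Sigma x=N\}.$$

For $i\ne j$, an *$(i,j)$-line* is the intersection of $Q$ with a line of direction $e_i-e_j$. For $X\subset Q$, the compression $\Phi_{ij}X$ is defined as follows: on each $(i,j)$-line $\ell$, replace $X\cap\ell$ by the $|X\cap\ell|$ points of $\ell$ with smallest $i$-th coordinate. Compression preserves cardinality and inclusion, and maps subsets of $S_N$ to subsets of $S_N$.

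**Lemma 5.** *For $X_1,\dots,X_m\subset S_N$,*
$$(\Phi_{ij}X_1+\dots+\Phi_{ij}X_m)\cap Q\ \subset\ \Phi_{ij}\big((X_1+\dots+X_m)\cap Q\big).$$

*Proof.* Let $z=x^1+\dots+x^m\in Q$ with $x^r\in\Phi_{ij}X_r$. Parametrise $(i,j)$-lines by the $i$-th coordinate. The line through $x^r$ is $\{0,\dots,\sigma_r\}$, where $\sigma_r=x^r_i+x^r_j\le q$. It meets $X_r$ in a set $Y_r$ with $|Y_r|\ge x^r_i+1$. The line through $z$ is
$$\ell=\{b,\dots,\min(\sigma,q)\},\qquad \sigma=\textstyle\sum_r\sigma_r,\quad b=\max(0,\sigma-q).$$

By the Cauchy–Davenport theorem, $Y=Y_1+\dots+Y_m$ meets at least $\min(p,z_i+1)=z_i+1$ residue classes modulo $p$. The integers of $[0,\sigma]$ outside $\ell$ are those of $[0,b-1]\cup[p,p+b-1]$, and they occupy only $b$ classes. Hence $|Y\cap\ell|\ge z_i+1-b$. The set on the right of the lemma therefore contains the points $b,\dots,z_i$ of $\ell$, and in particular $z$. ∎

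Below, $\mathbb E_X$ denotes the average over $X$.

**Lemma 6.** *Let $1\le m\le d$ and $H=\{z\in Q:\Sigma z=mN\}$. Suppose that $f_1,\dots,f_m:T\to\mathbb R$ and $g:H\to\mathbb R$ satisfy*
$$g(x^1+\dots+x^m)\le f_1(x^1)+\dots+f_m(x^m)\tag{1}$$
*whenever $x^1,\dots,x^m\in T$ have their sum in $H$. Then $\mathbb E_Hg\le\sum_r\mathbb E_Tf_r$.*

*Proof.* Suppose not. By scaling, the set of tuples $(f_1,\dots,f_m,g)$ satisfying (1) and
$$\mathbb E_Hg-\sum_r\mathbb E_Tf_r=1$$
is nonempty. It is closed and convex, so it has a unique element of least Euclidean norm. Consider that element.

Fix $i\ne j$. Both $T$ and $H$ are unions of $(i,j)$-lines. On each line, rearrange the values of each function so that they are nondecreasing in the $i$-th coordinate. Call the results $f_r^*$ and $g^*$. Then $\{f_r^*\le a\}=\Phi_{ij}\{f_r\le a\}$ for every $a$, and likewise for $g$.

The new tuple satisfies (1). Indeed, suppose $z=\sum_r x^r\in H$, and put $a_r=f^*_r(x^r)$ and $X_r=\{f_r\le a_r\}$. Then $x^r\in\Phi_{ij}X_r$, so Lemma 5 and (1) give
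$$z\in\Phi_{ij}\big((X_1+\dots+X_m)\cap Q\big)\subset\Phi_{ij}\{g\le\textstyle\sum a_r\}=\{g^*\le\sum a_r\}.$$

Rearrangement preserves averages and the norm. By uniqueness, the new tuple equals the old one. Applying this to both $(i,j)$ and $(j,i)$, we see that every function in the tuple is constant on every $(i,j)$-line.

Any two points of $T$, or of $H$, are joined within that set by steps of the form $e_i-e_j$. So all the functions are constant. Now (1) with $x^r=Ne_r$ gives $\mathbb E_Hg\le\sum_r\mathbb E_Tf_r$, a contradiction. ∎

## 3. Sumsets near the boundary of a polytope

In this section $d=k\ge2$. Call a subset of $\mathbb R^k$ *elementary* if it is a finite union of bounded convex sets. Elementary sets are Jordan measurable, and their sums and intersections are elementary. Let $S=\operatorname{conv}(0,e_1,\dots,e_k)$.

**Proposition 7.** *Let $0<\eta\le1/(4k)$ and $R=\{z\in[0,1]^k:2-\eta<\Sigma z\le2\}$. For elementary $E,F\subset S$,*
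$$\operatorname{vol}\big(R\setminus(E+F)\big)\le\beta\big(\operatorname{vol}(S\setminus E)+\operatorname{vol}(S\setminus F)\big),$$
*where*
$$\beta=(1+2k^2\eta)\big(2^{k-1}-k(1-\eta)^{k-1}\big)=2^{k-1}-k+O(\eta).$$

*Proof.* Take $N$ large with $N+1$ prime, and put $D=\lceil\eta N\rceil\le N/(2k)$. Let $q$ be the least integer with $q\ge N+D$ and $q+1$ prime. Define
$$R_N=\{z\in\{0,\dots,N\}^k:2N-D<\Sigma z\le2N\},$$
$$H=\{z\in\{0,\dots,q\}^k:\Sigma z=2N\}.$$
We claim that all $X,Y\subset S_N$ satisfy
$$|R_N\setminus(X+Y)|\le\frac{|H|}{|T|}\Big(1+\frac{2k^2D}N\Big)\big(|S_N\setminus X|+|S_N\setminus Y|\big).\tag{2}$$

*Step 1: compression.* Apply Lemma 5 in the box $\{0,\dots,N\}^k$, in which $R_N$ is a union of $(k,j)$-lines. It shows that replacing $X,Y$ by $\Phi_{kj}X,\Phi_{kj}Y$ does not decrease the left side of (2). The right side is unchanged.

A nontrivial compression decreases the sum of the $k$-th coordinates of the points of $X$ and $Y$. So we may assume that $X$ and $Y$ are fixed by $\Phi_{kj}$ for all $j<k$. Then $X$ and $Y$ are closed under the moves $x\mapsto x+e_j-e_k$, applied to points with $x_k\ge1$. The same follows for $X+Y$.

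Let $\Gamma$ be the set of nonnegative integer combinations of the vectors $e_j-e_k$, $j<k$. Put $X'=X+\Gamma$ and $Y'=Y+\Gamma$. By the closure property,
$$z\in X'+Y'\ \text{ and }\ z_k\ge0\quad\Longrightarrow\quad z\in X+Y.\tag{3}$$

*Step 2: fibres.* For $x\in T$ and $z\in H$, define
$$f_1(x)=|\{0\le t<D:x-te_k\notin X'\}|,$$
$$f_2(x)=|\{0\le t<D:x-te_k\notin Y'\}|,$$
$$g(z)=|\{0\le t<D:z-te_k\notin X'+Y'\}|,$$
where $t$ ranges over integers.

We have $g(x+y)\le f_1(x)+f_2(y)$ whenever $x+y\in H$. This is trivial if $f_1(x)=D$. Otherwise let $t_0\ge 0$ be least with $x-t_0e_k\in X'$, so that $t_0\le f_1(x)$. Every $t\ge t_0$ counted by $g(x+y)$ has $y-(t-t_0)e_k\notin Y'$, so there are at most $f_2(y)$ such $t$.

Every point of $R_N$ has the form $z-te_k$ with $z\in H$ and $0\le t<D$. By (3) and Lemma 6,
$$|R_N\setminus(X+Y)|\le\sum_Hg\le\frac{|H|}{|T|}\Big(\sum_Tf_1+\sum_Tf_2\Big).\tag{4}$$

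*Step 3: points outside the simplex.* The sum $\sum_Tf_1$ counts distinct points $w=x-te_k\notin X'$. Those with $w_k\ge0$ belong to $S_N\setminus X$.

Suppose instead that $w_k=-b<0$. Then $b<D$ and $\sum_{j<k}w_j>N-D$, so $w_j\ge N/k$ for some $j<k$. Since $w\notin X+\Gamma$, all the lattice points
$$w-s(e_j-e_k),\qquad b\le s\le w_j,$$
belong to $S_N\setminus X$. There are at least $N/(2k)$ of them. Any one of them, together with $j$ and $b$, determines $w$. So the number of such $w$ is at most $(2k/N)\cdot kD\cdot|S_N\setminus X|$. Hence
$$\sum_Tf_1\le(1+2k^2D/N)\,|S_N\setminus X|.$$
The same holds for $f_2$ and $Y$, and (4) gives (2).

*Step 4: the limit.* Take $X=\{x\in\mathbb Z^k:x/N\in E\}$, define $Y$ similarly from $F$, and let $N\to\infty$. The prime number theorem gives $q/N\to1+\eta$. A nonnegative vector with coordinate sum $2N$ has at most one coordinate exceeding $q$, so
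$$|H|/|T|\to2^{k-1}-k(1-\eta)^{k-1}.$$
Every $z\in\mathbb Z^k$ with $z/N\in R\setminus(E+F)$ lies in $R_N\setminus(X+Y)$. Dividing (2) by $N^k$ and using Jordan measurability finishes the proof. ∎

From now on, $tP$ denotes the dilate of $P$ about the origin.

**Proposition 8.** *Let $P\subset\mathbb R^k$ be a polytope with $0$ in its interior. Let $0<\lambda\le1$, and let $\eta,\beta$ be as above. If $E,F\subset P$ are elementary and $E$ contains the vertices of $\lambda P$, then*
$$\begin{aligned}\operatorname{vol}\Big(\big(2P\setminus(2-\eta)P\big)\setminus(E+F)\Big)\le{}&\beta\operatorname{vol}(P\setminus E)+(\beta+k)\operatorname{vol}(P\setminus F)\\&+k\operatorname{vol}(P\setminus\lambda P).\end{aligned}$$

*Proof.* Triangulate $\partial P$ without new vertices, and cone from $0$. It suffices to prove the inequality for each resulting simplex, with $E$ and $F$ intersected with that simplex, and then to sum. After a linear map, the simplex is $S$ and $\lambda e_1,\dots,\lambda e_k\in E$.

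The set $2S\setminus(2-\eta)S$ is covered by $R$ and the $k$ corners $e_i+S$. Proposition 7 handles $R$. For a corner, note that
$$e_i+\lambda S\subset\lambda e_i+S\qquad\text{and}\qquad\lambda e_i+F\subset E+F.$$
Hence
$$\operatorname{vol}\big((e_i+S)\setminus(E+F)\big)\le\operatorname{vol}(S\setminus\lambda S)+\operatorname{vol}(S\setminus F).$$
Adding these estimates proves the claim. ∎

## 4. Nearly convex lattice sets

Suppose a convex body $M$ contains a translate of $[-r,r]^k$, with $r\ge1$. The unit cubes centred at the lattice points of $M$ cover a homothet of $M$ of ratio $1-\frac1{2r}$, and lie in one of ratio $1+\frac1{2r}$. Therefore
$$\Big(1-\frac1{2r}\Big)^k\operatorname{vol}M\le|M\cap\mathbb Z^k|\le\Big(1+\frac1{2r}\Big)^k\operatorname{vol}M.\tag{5}$$

The next lemma is standard geometry of numbers.

**Lemma 9.** *Let $A\subset\mathbb Z^k$ have thickness $h\ge C$, and let $K=\operatorname{conv}A$. After an affine automorphism of $\mathbb Z^k$, there is an origin-symmetric ellipsoid $\mathcal E$ with*
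$$[-\rho,\rho]^k\subset\mathcal E\subset K,\qquad\rho=ch,\qquad\operatorname{vol}\mathcal E\ge c\operatorname{vol}K.$$

*Proof.* By John's theorem, $o+\mathcal E_0\subset K\subset o+k\mathcal E_0$ for some point $o$ and some symmetric ellipsoid $\mathcal E_0$. Use the Euclidean norm with unit ball $\mathcal E_0$. Every nonzero integral linear functional $u$ takes at least $h$ values on $A$, so $2k\|u\|\ge h-1$.

By Hermite's theorem, the lattice has a basis $b_1,\dots,b_k$ such that $\prod\|b_i\|$ is at most $C$ times its covolume. By Hadamard's inequality, the dual basis satisfies $\|u_i\|\|b_i\|\le C$. Thus $\|b_i\|=O(1/h)$.

In particular, some lattice point lies within distance $1/2$ of $o$. Make it the origin, use the basis $(b_i)$, and take $\mathcal E=\frac12\mathcal E_0$. ∎

**Proposition 10.** *Let $k\ge2$, and let $A\subset\mathbb Z^k$ have thickness $h\ge C$. Put $K=\operatorname{conv}A$ and $\mu=|(K\cap\mathbb Z^k)\setminus A|/|A|$. If $\mu\le c$, then*
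$$\delta\ge k\mu-C\mu^{1+1/k}-C/h.$$

*Proof.* Put $K$ in the position of Lemma 9. By (5),
$$\operatorname{vol}K-|A|=\big(\mu+O(1/h)\big)|A|.\tag{6}$$
With $C_1$ a large constant, set
$$\tau=C_1(\mu^{1/k}+1/h),\qquad L=\lceil h^{1/(k+1)}\rceil,\qquad\theta=\frac{L+2}\rho,\qquad\eta=\tau+3\theta.$$
For small $\mu$ and large $h$ we have $\eta\le1/(4k)$. Note that $[-L-2,L+2]^k\subset\theta K$. Let $P=(1+\theta)K$.

*Step 1: every lattice point $z\in(2-\tau)K$ lies in $A+A$.* The ellipsoid $M=\frac z2+\frac\tau2\mathcal E$ is contained in $K$ and is invariant under $x\mapsto z-x$. For large $C_1$, (5) gives
$$|M\cap\mathbb Z^k|\ge c\tau^k\operatorname{vol}K>2\mu|A|.$$
At most $2\mu|A|$ of these lattice points $x$ have $x\notin A$ or $z-x\notin A$. Hence $z\in A+A$.

*Step 2: smoothing.* For $x\in\mathbb R^k$, let $\langle x\rangle$ be the lattice point with $x-\langle x\rangle\in[-\frac12,\frac12)^k$. Let $U_r=\{-r,\dots,r\}^k$. Define functions $\mathbb R^k\to[0,1]$ by
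$$g(y)=\frac{|(\langle y\rangle+U_{L+1})\setminus A|}{|U_{L+1}|},\qquad G(z)=\frac{|(\langle z\rangle+U_L)\setminus(A+A)|}{|U_L|}.$$

The function $1-g$ is supported in $P$ and has integral $|A|$. The function $1-G$ is supported in $2P$ and has integral $|A+A|$. Writing $W=\operatorname{vol}P-|A|$, we obtain the exact identities
$$\int_Pg=W,\qquad\int_{2P}G=2^kW-\delta|A|.\tag{7}$$
Since $(2-\eta)(1+\theta)+\theta\le2-\tau$, Step 1 shows that $G$ vanishes on $(2-\eta)P$.

Let $E=\{x:\langle x\rangle\in A\}$. This is an elementary subset of $P$ with $\operatorname{vol}(P\setminus E)=W$. It contains the vertices of $K=(1+\theta)^{-1}P$.

Let $x\in E$ and $y\in\mathbb R^k$. We have $\langle x+y\rangle-\langle x\rangle-\langle y\rangle\in U_1$. So subtracting $\langle x\rangle\in A$ maps $(\langle x+y\rangle+U_L)\setminus(A+A)$ injectively into $(\langle y\rangle+U_{L+1})\setminus A$. Therefore
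$$G(x+y)\le\kappa\,g(y),\qquad\kappa=\frac{|U_{L+1}|}{|U_L|}=1+O(1/L).\tag{8}$$

*Step 3: level sets.* For $s\in[0,1]$, the set $F_s=\{y\in P:g(y)\le s\}$ is elementary. By (8) and the vanishing of $G$ on $(2-\eta)P$,
$$\{z\in2P:G(z)>\kappa s\}\subset\big(2P\setminus(2-\eta)P\big)\setminus(E+F_s).$$
Apply Proposition 8 with $\lambda=(1+\theta)^{-1}$, and integrate over $s\in[0,1]$. By (7) we have $\int_0^1\operatorname{vol}(P\setminus F_s)\,ds=W$, and so
$$\begin{aligned}\kappa^{-1}\big(2^kW-\delta|A|\big)&\le(2\beta+k)W+k(\operatorname{vol}P-\operatorname{vol}K)\\&=\big(2^k+O(\eta)\big)W-k\big(\operatorname{vol}K-|A|\big).\end{aligned}$$

By (6), $W=O(\mu+\theta)|A|$. Multiply by $\kappa$, cancel $2^kW$, and use (6) again. This gives
$$\delta\ge k\mu-O(1/h)-O\big((\eta+1/L)(\mu+\theta)\big).$$
Finally, $\theta$ has order $h^{-k/(k+1)}$. Thus $\eta+1/L=O((\mu+\theta)^{1/k})$, and the last error term is
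$$O\big((\mu+\theta)^{1+1/k}\big)=O(\mu^{1+1/k}+1/h).\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 2

We use two results of Green and Tao [GT], in the forms recorded in Sections 2 and 4 of [HST1].

**(GT1)** There is $w=w(k)$ such that every finite $A\subset\mathbb Z^k$ with $\delta\le1$ is covered by $w$ translates of a generalised arithmetic progression of rank at most $k$ and size at most $|A|$.

**(GT2)** If $X\subset B=\prod_{i=1}^k\{1,\dots,n_i\}$, then $|X+X|\ge2^k|X|-4^k|B|/\min_in_i$.

**Lemma 11.** *There is $C$ such that $h\ge C$ and $\delta\le1-C/h$ imply $\nu\le C$.*

*Proof.* Otherwise there is a sequence of sets $A$ along which $h$, $(1-\delta)h$ and $\nu$ all tend to infinity. We suppress the index of the sequence. Fix a nonprincipal ultrafilter on the indices, and say that a statement holds *usually* if it holds on a member of the ultrafilter.

Apply (GT1). Once $h>w$, the progression does not lie in a hyperplane, so it has $k$ linearly independent generators. Its side lengths satisfy $n_i\ge h/w$. After a rational linear change of coordinates,
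$$A\subset\bigcup_{j=1}^w(x_j+B),\qquad B=\prod_i\{0,\dots,n_i-1\},\qquad x_j\in\mathbb Q^k,\qquad|B|\le|A|.$$
By repeating translates if necessary, we may assume that each of them meets $A$.

For a positive integer $M$, put
$$B_M=\{u\in M^{-1}\mathbb Z^k:|u_i|\le Mn_i\text{ for all }i\}.$$
Then $|B_M|=O_M(|A|)$. Let $\mathcal V$ be the rational vector space of sequences in $\mathbb Q^k$. Let $\mathcal W$ consist of the sequences that usually lie in $B_M$ for some fixed $M$. This is a subspace, because $B_M+B_{M'}\subset B_{2MM'}$ and $\pm\frac abB_M\subset B_{abM}$ for positive integers $a,b$. Like every rational vector space, $\mathcal V/\mathcal W$ has a total order compatible with addition.

Let $\xi_1<\dots<\xi_r$ be the distinct classes of the sequences $x_1,\dots,x_w$. Let $A_a$ be the part of $A$ covered by those $x_j+B$ for which $x_j$ has class $\xi_a$. For some fixed $M$, each $A_a$ usually lies in a translate of $B_M$.

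If $r=1$, that translate contains $\widehat{\operatorname{co}}(A)$. Then usually $\nu=O_M(1)$, a contradiction.

Suppose $r\ge2$. The classes
$$2\xi_1<\xi_1+\xi_2<2\xi_2<\dots<2\xi_r$$
are distinct. It follows that the corresponding sets $A_1+A_1,\ A_1+A_2,\ \dots,\ A_r+A_r$ are usually pairwise disjoint. Indeed, an intersection puts some $x_j+x_{j'}-x_l-x_{l'}$ of nonzero class in $B_2$, and there are only finitely many choices of $j,j',l,l'$.

Apply (GT2) to each $A_a$, and use $|X+Y|\ge|X|+|Y|-1$ for the mixed sums. Usually,
$$|A+A|\ge\sum_a|A_a+A_a|+\sum_{a<r}|A_a+A_{a+1}|\ge(2^k+1)|A|-O_M(|A|/h)-w.$$
Since $h\le|A|$, this gives $(1-\delta)h\le O_M(1)$, again a contradiction. ∎

*Proof of Theorem 1.* The affine lattice spanned by $A$ has rank $k$. Identify it with $\mathbb Z^k$. This does not change $h$, $\delta$ or $\nu$, and it makes $\mu=\nu$ in Proposition 10.

Let $C_0$ be the constant in that proposition. Choose $c_0>0$ so small that the proposition applies when $\mu\le c_0$, and that $C_0c_0^{1/k}\le1$. By Theorem A there is $\Delta>0$ such that $\nu\le c_0$ whenever $\delta\le\Delta$ and $h$ is large. In that case,
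$$k\nu\le\delta+C_0\nu^{1+1/k}+C_0/h.\tag{9}$$
The middle term on the right is at most $\nu$, and $k\ge2$, so $\nu\le\delta_++C_0/h$. Substituting this into (9) gives the theorem.

If $\Delta<\delta\le1-C/h$, then Lemma 11 gives $\nu=O(1)=O(\delta^{1+1/k})$. ∎

*Proof of Corollary 2.* Let $A_n=\{\langle nx\rangle:x\in A\}$. The union of the unit cubes centred on $A_n$, scaled by $1/n$, contains $A$ and lies in an $O(1/n)$-neighbourhood of $A$. By compactness, $|A_n|/n^k\to\operatorname{vol}A$. In the same way,
$$\limsup\frac{|A_n+A_n|}{n^k}\le\operatorname{vol}(A+A),\qquad\frac{|A_n\cup(A_n+e_i)|}{n^k}\to\operatorname{vol}A.$$

So for large $n$ the set $A_n$ meets each $A_n+e_i$, and hence spans $\mathbb Z^k$. Since $\frac1n\operatorname{conv}A_n\to\operatorname{conv}A$, (5) gives
$$\nu(A_n)\to\operatorname{vol}(\operatorname{conv}A\setminus A)/\operatorname{vol}A.$$
A hyperplane contains $O_A(n^{k-1})$ points of $A_n$, so $h(A_n)\to\infty$. Apply Theorem 1 to $A_n$ and pass to the limit. ∎

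## 6. Sup-convolution

*Proof of Theorem 3.* For $1\le m\le k$, let $\Pi_m=\{z\in[0,1]^{k+1}:\Sigma z=m\}$. In particular, $\Pi_1$ is a $k$-simplex. Steps 2 and 3 follow the scheme of [HST3], and Step 1 supplies the missing ingredient.

*Step 1: there are random vectors $X^1,\dots,X^m$, each uniform on $\Pi_1$, whose sum is uniform on $\Pi_m$.*

Use Lemma 6 with $d=k+1$ and $q=N$. Let $\Omega$ be the set of tuples in $T^m$ whose sum lies in $H$. A probability measure on $\Omega$ determines the laws of the $m$ entries and of their sum. The attainable lists of laws form a convex polytope.

If the list of uniform laws were outside this polytope, a separating linear functional would give functions $f_r,g$ that, after adding a constant to $g$, satisfy (1) and have $\mathbb E_Hg>\sum_r\mathbb E_Tf_r$. Lemma 6 excludes this. So some measure on $\Omega$ makes all these laws uniform. Scale by $1/N$ and take a weak subsequential limit as $N\to\infty$.

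*Step 2: simplices.* We show that on a simplex,
$$\int(f^{*n}-f)\ge c_{k,n}\int(\ell-f),\tag{10}$$
where $\ell$ is the affine function agreeing with $f$ at the vertices. We may assume that the simplex is $\Pi_1$ and that $\ell=0$.

Let $Z$ be uniform on $n\Pi_1$, and put $m=n-\Sigma\lfloor Z\rfloor$. Almost surely $1\le m\le k$. Given $\lfloor Z\rfloor$, the vector $Z-\lfloor Z\rfloor$ is uniform on $\Pi_m$. By Step 1, conditionally on $\lfloor Z\rfloor$ we can realise $Z$ as a sum of $n-m$ vertices and $m$ uniform points of $\Pi_1$. Hence every measurable majorant of $f^{*n}$ has integral at least $\frac{\mathbb Em}n\int f$.

Since $\mathbb P(Z_1\ge j)=(1-j/n)^k$,
$$1-\frac{\mathbb Em}n=\frac{k+1}n\,\mathbb E\lfloor Z_1\rfloor=\frac{k+1}n\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)^k=c_{k,n}.$$
This proves (10).

*Step 3: general domains.* For a finite, affinely spanning set $V\subset K$, let $f_V$ be the least concave function on $\operatorname{conv}V$ that dominates $f$ on $V$. There is a triangulation of $\operatorname{conv}V$ such that $f_V$ is affine on each simplex and equals $f$ at its vertices. Summing (10), and using $f^{*n}\ge f$ outside $\operatorname{conv}V$, gives
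$$\int_K(f^{*n}-f)\ge c_{k,n}\int_{\operatorname{conv}V}(f_V-f).$$

We have $\operatorname{co}f(x)=\sup_Vf_V(x)$. Choose an increasing sequence of sets $V$ that eventually contains each rational interior point of $K$, and along which $f_V\to\operatorname{co}f$ at each such point. On the interior of $K$, the limit of $f_V$ and the function $\operatorname{co}f$ are concave, hence continuous, hence equal. Dominated convergence completes the proof. ∎

*Proof of the inequality in Corollary 4.* Put $K$ in the position of Lemma 9. Extend $f$ to $\mathbb Z^k$ by the value $2$ outside $A$. Let $F=f^\square$ on $A+A$, and $F=0$ elsewhere. Then $F(a+b)\le f(a)+f(b)$ for all $a,b\in\mathbb Z^k$.

Let $U$ be uniform on $[0,1)^k$. Define $\tilde f(x)=\mathbb Ef(\lfloor x+U\rfloor)$, and define $\tilde F$ likewise. We have
$$\lfloor x+y+U\rfloor=\lfloor x+U\rfloor+\lfloor y+U'\rfloor,$$
where the fractional part $U'$ of $x+U$ is again uniform. Hence $\tilde F(x+y)\le\tilde f(x)+\tilde f(y)$.

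Since $\tilde f=f$ on $A$, the convex envelope of $\tilde f$ on $K$ is at most $\hat f$. Theorem 3 for $-\tilde f$ and $n=2$, multiplied by $2^{k+1}$, therefore gives
$$2^{k+1}\int_K\tilde f-\int_{2K}\tilde F\ge(k+1)\int_K(\tilde f-\hat f).\tag{11}$$

In $\int_K\tilde f$, each value $f(a)$ has a weight in $[0,1]$. This weight is $1$ for $a\in(1-1/\rho)K$ and $0$ for $a\notin(1+1/\rho)K$. The corresponding statement holds for $F$ and $2K$. By (5),
$$\int_K\tilde f=\sum_Af+O(|A|/h),\qquad\int_{2K}\tilde F=\sum_{A+A}f^\square+O(|A|/h).$$
For $x\in(1-1/\rho)K$, Jensen's inequality gives $\hat f(x)\le\mathbb E\hat f(\lfloor x+U\rfloor)$. Hence $\int_K\hat f\le\sum_A\hat f+O(|A|/h)$. Substituting these estimates into (11) proves the inequality. ∎

## 7. Sharpness

Let $k\ge2$, let $n$ be large and let $j\ge1$. Consider
$$A=S_n\cup\{(n+j)e_1\}\subset\mathbb Z^k.$$
Its thickness is $n+1$, and its convex hull is a simplex of volume $(1+j/n)\,n^k/k!$. With $S_m=\varnothing$ for $m<0$,
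$$|A+A|=|S_{2n}|+|S_n|-|S_{n-j}|+1.$$
Since $|S_n|=\binom{n+k}k$, we get
$$\delta=1-\frac{|S_{n-j}|}{|S_n|}-\frac{2^{k-2}k(k+1)}n+O(n^{-2}).$$

**The constant.** Take $j=\lfloor tn\rfloor$ with $0<t<1$, and let $n\to\infty$. Then $\nu\to t$ and $\delta\to1-(1-t)^k<kt$. Since $t$ may be arbitrarily small, Theorem A fails for $c_k\le1/k$.

**The exponent of $h$.** Take $j=2$. Then
$$\delta=\frac{2k-2^{k-2}k(k+1)}n+O(n^{-2})<0.$$
The set $\widehat{\operatorname{co}}(A)\setminus A$ contains every $x\in\mathbb Z_{\ge0}^k$ with $\Sigma x=n+1$ and $x_2+\dots+x_k\le n/2$. Hence $\nu\ge c/h$.

**The range.** Take $j>n$. Then $\delta\le1-c/h$, while $\nu\to\infty$ as $j\to\infty$ with $n$ fixed.

**Corollary 4.** For any $k\ge1$, take $A=S_n$, with $f=0$ at the $k+1$ vertices and $f=1$ elsewhere. Then $\hat f=0$ and $\sum_Af\sim|A|$, while $\sum_{A+A}f^\square\sim(2^{k+1}-k-1)|A|$. So the constant $1/(k+1)$ cannot be lowered.

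Two points remain open. The first example has $\nu=\delta/k+\frac{k-1}{2k^2}\delta^2+O(\delta^3)$ in the limit, so a higher-order term in Theorem 1 is necessary, but I do not know whether $\delta_+^{1+1/k}$ can be replaced by $\delta_+^2$. Also, the proof of Lemma 11 gives no explicit value for $C$.

## References

[BL] B. Bollobás and I. Leader, *Sums in the grid*, Discrete Math. 162 (1996).

[FJ] A. Figalli and D. Jerison, *A sharp Freiman type estimate for semisums in two and three dimensional Euclidean spaces*, Ann. Sci. Éc. Norm. Supér. 54 (2021).

[GT] B. Green and T. Tao, *Compressions, convex geometry and the Freiman–Bilu theorem*, Q. J. Math. 57 (2006), 495–504.

[HK1] P. van Hintum and P. Keevash, *Locality in sumsets*, arXiv:2304.01189.

[HK2] P. van Hintum and P. Keevash, *The sharp doubling threshold for approximate convexity*, Bull. London Math. Soc. (2024); arXiv:2304.01176.

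[HKT] P. van Hintum, P. Keevash and M. Tiba, *On Ruzsa's discrete Brunn–Minkowski conjecture*, arXiv:2306.13225.

[HST1] P. van Hintum, H. Spink and M. Tiba, *Sets in $\mathbb Z^k$ with doubling $2^k+\delta$ are near convex progressions*, Adv. Math. 413 (2023), 108830; arXiv:2004.07264.

[HST2] P. van Hintum, H. Spink and M. Tiba, *Sharp stability of Brunn–Minkowski for homothetic regions*, arXiv:1907.13011.

[HST3] P. van Hintum, H. Spink and M. Tiba, *Sharp $L^1$ inequalities for sup-convolution*, Discrete Analysis 2023:7; arXiv:2008.04606.

[K] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[LS] V. Lev and P. Smeliansky, *On addition of two distinct sets of integers*, Acta Arith. 70 (1995).
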